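\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the integrability of a family of lattice equations defined by sums over paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quad equations of Scimiterna, Hay and Levi are the $2\times2$ members of a family of scalar multilinear equations on $k\times r$ rectangles, which state that a weighted sum over lattice paths is constant. For all $k,r\ge2$, and for fields with values in any associative algebra, we construct two infinite, mutually commuting hierarchies of generalized symmetries and a Lax pair of size $k+r-1$. For complex fields we prove that the degrees grow at most quadratically.
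\end{abstract}

\section{Introduction}

Integrable partial difference equations serve both as models on a discrete space--time and as transformations of integrable differential and differential--difference equations. The best understood are the equations on four points classified by Adler, Bobenko and Suris \cite{ABS}. A few scalar equations outside their list have $3\times3$ Lax pairs \cite{A,MX,SHL}, and these were found one at a time.

Heredero, Levi and Scimiterna \cite{HLS} obtained four families of multilinear quad equations from a multiple scale test. Depending on its parameter, the first family can be brought to one of the forms
\begin{gather}
w_{0,0}w_{1,0}+w_{1,0}w_{0,1}+w_{0,1}w_{1,1}=1,\label{s1}\\
w_{1,0}w_{0,1}(w_{0,0}+w_{1,1})+1=0,\label{s2}\\
w_{0,0}w_{1,0}+w_{0,1}w_{1,1}+w_{1,0}w_{0,1}(1+w_{0,0}+w_{1,1})+\chi=0.\label{s3}
\end{gather}
Equation (\ref{s2}) is due to Mikhailov and Xenitidis \cite{MX}. Scimiterna, Hay and Levi \cite{SHL} proved that (\ref{s1}) is integrable by finding one five-point symmetry in each direction and a Lax pair. For (\ref{s3}) they inferred quadratic growth from the first terms of the degree sequences. Lax pairs and symmetries of these equations were studied further in \cite{FX,X18,GGY}, and we regard the Lax pairs and lowest symmetries of (\ref{s1}--\ref{s3}) as known.

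Here we extend these results to rectangles of any size and to noncommuting fields. Let $w_{n,m}$ take values in an associative algebra with unit over $\mathbb C$. Fix integers $k,r\ge2$ and complex numbers $a,b,c$, with $(a,b)\ne(0,0)$, and with $c\neq0$ if $ab=0$. Put
\[
N=k+r-1,\qquad v_{n,m}=a+b\,w_{n,m}.
\]
Give a step from $(n,m)$ to the right the weight $w_{n,m}$, and a step upwards the weight $v_{n,m}$. The weight of a path is the product of the weights of its steps, taken from left to right. Let $G(P,Q)$ be the sum of the weights of all such paths from $P$ to $Q$, with $G(P,P)=1$, and let $O=(0,0)$. The paths from $O$ which leave the rectangle $\Pi=\{0\le n<k,\ 0\le m<r\}$ through its right side at height $j$, or through its top in column $i$, have total weights
\[
X^{(j)}=G\big(O,(k-1,j)\big)\,w_{k-1,j},\qquad Y^{(i)}=G\big(O,(i,r-1)\big)\,v_{i,r-1}.
\]
The equation we study, imposed on every translate of $\Pi$, is
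\begin{equation}\label{E}
Z:=\sum_{j=0}^{r-1}a^{r-1-j}X^{(j)}=c .
\end{equation}
It is affine in each of its $kr$ variables. For $k=r=2$ it reads
\begin{equation}\label{E22}
a\,(w_{0,0}w_{1,0}+w_{0,0}w_{1,1}+w_{0,1}w_{1,1})+b\,w_{0,0}(w_{1,0}+w_{0,1})w_{1,1}=c .
\end{equation}
After the reflection $m\to-m$, and for commuting fields, the choices $(a,b,c)=(1,0,1)$, $(0,1,-1)$ and $(1,1,-\chi)$ give (\ref{s1}), (\ref{s2}) and (\ref{s3}). On a general rectangle the analogue of (\ref{s1}) is
\[
\sum_{0\le m_0\le m_1\le\dots\le m_{k-1}\le r-1}w_{0,m_0}w_{1,m_1}\cdots w_{k-1,m_{k-1}}=c .
\]
For $a=1$, $b=-1$ and $0<w<1$, $Z$ is the probability that a directed random walk leaves $\Pi$ through its right side. Thus (\ref{s3}) is a rescaled form of the statement that the chance of winning a best-of-three match does not depend on the site where the match starts.

We prove the following for all $k,r\geq2$ and all the parameters above.
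\begin{enumerate}
\item Equation (\ref{E}) has two explicit infinite sequences of generalized symmetries. They all commute and they are linearly independent (Theorems \ref{Tsym}--\ref{Tind}).
\item It is equivalent to the compatibility of an $N\times N$ Lax pair which is linear in the spectral parameter (Theorem \ref{Tlax}).
\item For complex fields, its degrees grow at most quadratically in all four directions of evolution, so its algebraic entropy vanishes (Theorem \ref{Tent}).
\end{enumerate}

The closest earlier work is that of Xenitidis \cite{X19}. He extended (\ref{s2}) to integrable \emph{overdetermined} systems, in which several equations built from lattice paths are imposed on one function at the same time. For $a=0$ our $Z$ is a path sum of that kind, and we do not claim that this polynomial is new. Here a single equation is imposed, and the family also contains (\ref{s1}) and (\ref{s3}). Other scalar equations on several squares were studied by Adler and Postnikov \cite{AP}. Our linear problem is a reduction of Gel'fand--Dikii type of the Hirota system, and such reductions are known as multicomponent systems \cite{NPCQ,D,FX}. The flows are obtained by the standard splitting of the powers of a Lax operator \cite{K}. For noncommutative quad equations and their symmetries see \cite{BS,X25}. To our knowledge, the integrability of the single equation (\ref{E}) for general $k,r$ is new, and so is that of the noncommutative equation (\ref{E22}).

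Section \ref{S2} collects the identities for path sums which we need. Section \ref{S3} applies them to the symmetries, the Lax pair and the entropy of (\ref{E}). Section \ref{S4} contains some final remarks.

\section{Path operators for equations on a rectangle}\label{S2}

Local formulas are written at $n=m=0$, and $w=w_{0,0}$, $v=v_{0,0}$. A pair of lower indices denotes a shift; on an operator it shifts the coefficients. The shift operators satisfy $T_1f=f_{1,0}T_1$ and $T_2f=f_{0,1}T_2$. Define
\[
D=1-wT_1-vT_2,\qquad
\X=\sum_{j=0}^{r-1}X^{(j)}T_1^kT_2^j,\qquad
\Y=\sum_{i=0}^{k-1}Y^{(i)}T_1^iT_2^r .
\]
For Laurent polynomials in $T_1,T_2$ we write $F\equiv F'$ if $F-F'=F''D$ for some Laurent polynomial $F''$. Congruences can be multiplied on the left. They become equalities when applied to a solution of $D\psi=0$. If $ab\ne0$, one solution is available for every field $w$:
\begin{equation}\label{e}
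e=(-b/a)^na^{-m},\qquad De=0,\qquad \X e=(-b)^ka^{-N}Z\,e .
\end{equation}

\begin{lemma}\label{L1}
For an arbitrary field $w$,
\begin{gather}
1=\X+\Y+\sum_{(i,j)\in\Pi}G\big(O,(i,j)\big)\,T_1^iT_2^jD,\label{A}\\
D\X\equiv(aZ+b\,wZ_{1,0}-vZ_{0,1})\,T_1^kT_2^r,\label{B}\\
a^N=(-b)^kZ+\sum_{i=0}^{k-1}(-b)^ia^{k-1-i}Y^{(i)}.\label{C}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Expand the sum in (\ref{A}) and classify paths by their last step. All the terms at points of $\Pi\setminus\{O\}$ cancel, and $1-\X-\Y$ remains.

For (\ref{B}) put $\X_P^{k,r}=\sum_{j<r}G(P,(k-1,j))\,w_{k-1,j}T_1^kT_2^j$. Then
\[
\X=w\X^{k,r}_{(1,0)}+v\X^{k,r}_{(0,1)},\qquad
T_1\X=\X^{k+1,r}_{(1,0)},\qquad T_2\X=\X^{k,r+1}_{(0,1)} .
\]
By definition
\[
\X_P^{k,r+1}-\X_P^{k,r}=G(P,(k-1,r))\,w_{k-1,r}T_1^kT_2^r .
\]
Subtracting the identities (\ref{A}) for the two rectangles with lower left corner $P$ and upper right corners $(k-1,r-1)$, $(k,r-1)$, we get
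\[
\X_P^{k,r}-\X_P^{k+1,r}\equiv G(P,(k,r-1))\,v_{k,r-1}T_1^kT_2^r .
\]
Hence $D\X\equiv\Theta\,T_1^kT_2^r$, where $\Theta$ is a polynomial in $a$, $b$ and the field. For $ab\neq0$, applying this to $e$ gives $\Theta=aZ+b\,wZ_{1,0}-vZ_{0,1}$, and applying (\ref{A}) to $e$ gives (\ref{C}). Both identities are polynomial in $a,b$, so they hold for all $a,b$.\qed

\medskip
From now on $w$ and $v$ are invertible. The equation $D\psi=0$ can be solved for either shift:
\[
\psi_{0,1}=B\psi,\quad B=v^{-1}(1-wT_1);\qquad
\psi_{1,0}=C\psi,\quad C=w^{-1}(1-vT_2).
\]
The operator $B$ is invertible as a power series in $T_1$. Define $B^{(j)}$, $j\in\mathbb Z$, by $B^{(0)}=1$ and $B^{(j+1)}=B_{0,j}B^{(j)}$. For a Laurent polynomial $F$, let $F^{I}$ be the Laurent series in $T_1$ obtained by replacing each $fT_1^iT_2^j$ by $fT_1^iB^{(j)}$. The series $F^{II}$ in $T_2$ is defined in the same way from $C$. We have
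\begin{equation}\label{inj}
F\equiv0\iff F^I=0\iff F^{II}=0 .
\end{equation}
Indeed, $D^I=0$ and $(T_2^sF)^I=(F^I)_{0,s}B^{(s)}$, so $F\equiv0$ implies $F^I=0$. Conversely, for large $s$ the operator $T_2^sF$ has no negative powers of $T_2$, so it is congruent to its own expansion. The argument for $F^{II}$ is the same.

The two scalar Lax operators are
\[
L=\X^I=\sum_{i=k}^NL^{(i)}T_1^i,\qquad \tilde L=\Y^{II}=\sum_{i=r}^N\tilde L^{(i)}T_2^i .
\]
In the degenerate cases $Z$ is read off from their extreme coefficients:
\begin{equation}\label{ext}
\begin{aligned}
b=0:&\quad L^{(k)}=a^{1-r}Z;\\
a=0:&\quad L^{(N)}=(-b)^{1-r}Z,\qquad \tilde L^{(N)}=-(-b)^kZ .
\end{aligned}
\end{equation}
On solutions of (\ref{E}) the right side of (\ref{B}) vanishes. Thus $D\X\equiv0$, and $D\Y\equiv0$ by (\ref{A}). In terms of the expansions,
\begin{equation}\label{int}
L_{0,1}B=BL,\qquad \tilde L_{1,0}C=C\tilde L .
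\end{equation}

Let $\F_0$ be the free associative algebra generated by the $w_{n,m}$, with the inverses of $w,v,L^{(k)},\tilde L^{(r)}$ and of their shifts adjoined. Let $\F$ be its quotient by the equations $Z_{n,m}=c$. An identity in $\F$ holds for solutions in every algebra in which these inverses exist. An element $g$ defines a derivation $\partial w_{n,m}=g_{n,m}$. It is a \emph{generalized symmetry} of (\ref{E}) if $\partial Z=0$ in $\F$, and then $\partial$ is a derivation of $\F$.

To show that our symmetries are not trivial we use linear waves. Let
\[
\mu(\zeta)=\sum_{j=0}^{r-1}\binom{k-1+j}{j}\zeta^k(1-\zeta)^j
\]
be the value of $Z$ for $a=1$, $b=-1$ and $w_{n,m}=\zeta$. This polynomial has degree $N$ and a zero of order exactly $k<N$ at $\zeta=0$. By (\ref{C}), $1-\mu$ has a zero of order exactly $r<N$ at $\zeta=1$.

\begin{lemma}\label{L2}
Equation (\ref{E}) has a constant complex solution $\bar w$ with $\bar w\ne0$ and $\bar v=a+b\bar w\neq0$. At this solution
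\begin{equation}\label{lin}
\frac{\partial Z}{\partial w_{i,j}}=\bar w^{k-1}\bar v^{r-1}\nu_{ij},\qquad
\nu_{ij}=\binom{i+j}{i}\binom{N-1-i-j}{k-1-i}.
\end{equation}
If $\zeta_1\ne\zeta_2$ are different from $0$ and $1$, and $\mu(\zeta_1)=\mu(\zeta_2)$, then the linearized equation has the solution
\begin{equation}\label{wave}
K^n\Omega^m,\qquad K=\frac{\zeta_1}{\zeta_2},\quad \Omega=\frac{1-\zeta_1}{1-\zeta_2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} If $ab=0$, the value of $Z$ on a constant field is a nonzero multiple of a positive power of $\bar w$, and $c\ne0$. If $ab\ne0$, the substitution $w\to-aw/b$ reduces the equation to the case $a=1$, $b=-1$, with $c$ replaced by $(-b)^ka^{-N}c$. By the above, $\mu$ takes every value at some point other than $0$ and $1$. So $\bar w$ exists.

Let $a=1$, $b=-1$. As in the classical problem of points, let $H_{i,j}$ be the probability of at least $k-i$ successes in $N-i-j$ trials, each with probability $\zeta$; it is a polynomial in $\zeta$. For $(i,j)\in\Pi$ we have $H_{k,j}=1$, $H_{i,r}=0$ and
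\begin{gather*}
H_{i,j}=\zeta H_{i+1,j}+(1-\zeta)H_{i,j+1},\\
H_{i+1,j}-H_{i,j+1}=\binom{N-1-i-j}{k-1-i}\zeta^{k-1-i}(1-\zeta)^{r-1-j}.
\end{gather*}
Applying (\ref{A}) to $H$ gives
\[
Z-H_{0,0}=\sum_{(i,j)\in\Pi}G\big(O,(i,j)\big)(w_{i,j}-\zeta)(H_{i+1,j}-H_{i,j+1}),
\]
and so $H_{0,0}=\mu(\zeta)$. Differentiating at $w_{i,j}=\zeta$ gives (\ref{lin}). This extends to $ab\ne0$ by scaling, and to all $a,b$ because it is a polynomial identity in $a,b,\bar w$. Finally, with $w_{i,j}=\zeta_1$ and $\zeta=\zeta_2$ we obtain
\[
\mu(\zeta_1)-\mu(\zeta_2)=(\zeta_1-\zeta_2)\,\zeta_2^{k-1}(1-\zeta_2)^{r-1}\sum_{(i,j)\in\Pi}\nu_{ij}K^i\Omega^j ,
\]
which proves the last statement.\qed

\medskip
The integer $\nu_{ij}$ counts the paths from $O$ to $(k-1,r-1)$ through $(i,j)$. For $k=r=2$ these are the coefficients $2,1,1,2$ which, up to reflection, appear in the linear part of the first family of \cite{HLS}. On the constant solution $L=\mu(\bar wT_1)$ and $\tilde L=1-\mu(1-\bar vT_2)$, so all the elements inverted in $\F$ are nonzero there.

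It remains to describe the initial value problem for complex fields. Attach to each point $P$ the block of sites $P+[0,k-2]\times[0,r-2]$. The blocks at the four vertices of an elementary square form a translate of $\Pi$, and any three of them cover it except for one corner. A \emph{staircase} $\Gamma$ is a doubly infinite nearest-neighbour path which is monotone in each coordinate and meets every row and every column. The \emph{initial data} are the values of $w$ on the blocks attached to $\Gamma$. They are free, and the other values are found one at a time by solving (\ref{E}) for a corner variable. By (\ref{lin}) every step is regular at the constant solution. Hence each $w_{n,m}$ is a well-defined rational function of finitely many data, regular at the constant data $\bar w$.

\section{Integrability properties of (\ref{E})}\label{S3}

For $j\ge1$ expand the negative powers of the Lax operators as Laurent series,
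\[
L^{-j}=\sum_{i\le kj}\gamma^{(i)}T_1^{-i},\qquad
\tilde L^{-j}=\sum_{i\le rj}\tilde\gamma^{(i)}T_2^{-i},
\]
where the dependence of the coefficients on $j$ is not shown. Each coefficient is an element of $\F_0$, given by a finite geometric expansion. In the $m$ direction define
\begin{equation}\label{gm}
\tilde g^{[j]}=w\tilde\rho_{1,0}-\tilde\rho\,w,\qquad
\tilde\rho=\sum_{i=0}^{rj}a^i\tilde\gamma^{(i)} .
\end{equation}
In the $n$ direction define
\begin{equation}\label{gn}
g^{[j]}=\begin{cases}b^{-1}(v\rho_{0,1}-\rho\,v),\quad \rho=\sum_{i=0}^{kj}(-a/b)^i\gamma^{(i)},&b\ne0,\\[3pt]
\gamma^{(0)}_{0,1}w-w\gamma^{(0)}_{1,0},&b=0.\end{cases}
\end{equation}
The associated operators are
\[
\tilde M^{[j]}=\sum_{i=1}^{rj}\tilde\gamma^{(i)}(T_2^{-i}-a^i),\qquad
M^{[j]}=\begin{cases}\sum_{i=1}^{kj}\gamma^{(i)}\big(T_1^{-i}-(-a/b)^i\big),&b\neq0,\\[3pt]
\sum_{i=0}^{kj}\gamma^{(i)}T_1^{-i},&b=0.\end{cases}
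\]
Let $M$ be any of these operators. Directly from the definitions,
\begin{equation}\label{split}
M^I=A-W,
\end{equation}
where $W$ is a power series in $T_1$, and $A=L^{-j}$ for $M^{[j]}$, $A=0$ for $\tilde M^{[j]}$. There is a similar decomposition of $M^{II}$, with the two families interchanged. Moreover $M$ is normalized as follows:
\begin{equation}\label{norm}
\begin{aligned}
ab\ne0:&\quad Me=0;\\
b=0:&\quad W\text{ has no constant term};\\
a=0:&\quad M\text{ has no constant term}.
\end{aligned}
\end{equation}
For $\tilde M^{[j]}$ and $b=0$ this follows from $B^{(-i)}=a^i+O(T_1)$.

\begin{theorem}\label{Tsym}
For every $j\ge1$, $g^{[j]}$ and $\tilde g^{[j]}$ are generalized symmetries of (\ref{E}).
\end{theorem}

\noindent{\bf Proof.} Let $g$ be one of these expressions, $\partial$ its derivation and $M$ its operator. We differentiate only identities valid for arbitrary fields, and use (\ref{E}) after differentiating.

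\emph{Step 1.} We prove that
\begin{equation}\label{DM}
DM\equiv g\,(T_1+bT_2),\qquad\text{that is,}\qquad \partial D+DM\equiv0 .
\end{equation}
Note that $(T_1+bT_2)^I=v^{-1}(b+aT_1)$ and $(T_1+bT_2)^{II}=w^{-1}(1-aT_2)$. For $M=M^{[j]}$, (\ref{int}) and (\ref{split}) give
\[
(DM)^I=v(BM-M_{0,1}B)=-v(BW-W_{0,1}B).
\]
The middle expression has no powers above $T_1$, and the last has no negative powers. So both have the form $h+h'T_1$.

If $b=0$, the last expression gives $h=0$ and the middle one gives $h'=g$. If $b\ne0$, the constant term of $W$ is $\rho$, so $hv=bg$. Also $ah=bh'$. For $a\ne0$ this is seen by applying the middle expression to $(-b/a)^n$, which is multiplied by $a^{-1}$ under $B$ and annihilated by $M$ and $M_{0,1}$. For $a=0$ it holds because $M$ has only negative powers, so that $h'=0$. In all cases $h+h'T_1=gv^{-1}(b+aT_1)$, and (\ref{DM}) follows from (\ref{inj}).

For $M=\tilde M^{[j]}$ the same argument gives $(DM)^{II}=h+h'T_2$ with $hw=g$. Here $h'=-ah$, as one sees by applying the operator to $a^{-m}$ if $a\neq0$, and by counting powers if $a=0$. This is again (\ref{DM}).

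\emph{Step 2.} Put $\nabla F=\partial F+FM$. By (\ref{DM}), $\nabla$ respects congruences. Since $D=v(B-T_2)$, the expansion of (\ref{DM}) is $\partial B=(M^I)_{0,1}B-BM^I$. The product rule then gives
\begin{equation}\label{nab}
\partial B^{(s)}=(M^I)_{0,s}B^{(s)}-B^{(s)}M^I,\qquad
(\nabla F)^I=\partial F^I+F^IM^I,
\end{equation}
and the same holds for the second expansion. We claim that
\begin{equation}\label{Lt}
\nabla\X\equiv M\X,\qquad \partial L=[M^I,L],\qquad \partial\tilde L=[M^{II},\tilde L].
\end{equation}
These three statements are equivalent. Indeed, (\ref{int}) gives $(M\X)^I=M^IL$ and $(M\Y)^{II}=M^{II}\tilde L$. So the second statement is the expansion of the first, and the third is the expansion of $\nabla\Y\equiv M\Y$, which is equivalent to the first by (\ref{A}).

Let $M=M^{[j]}$. By (\ref{A}), $1-L=YB^{(r)}$ for arbitrary fields, where $Y=\sum_{i<k}Y^{(i)}T_1^i$. Differentiating and using (\ref{nab}), we get
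\[
\partial L-[M,L]=-\big(\partial Y+YM_{0,r}-MY\big)B^{(r)} .
\]
The bracket on the right contains only powers of $T_1$ below $k$. The left side equals $\partial L+[W,L]$ and contains only powers $k$ and above. As $B^{(r)}$ is an invertible power series, both sides vanish. For $M=\tilde M^{[j]}$ the transposed argument proves the third statement of (\ref{Lt}).

\emph{Step 3.} If $ab\ne0$, apply $\partial\X+\X M\equiv M\X$ to $e$. We have $Me=0$, and on solutions $\X e$ is a constant multiple of $e$. So (\ref{e}) gives $\partial Z=0$. If $b=0$, then $\partial L=-[W,L]=O(T_1^{k+1})$ by (\ref{norm}), so $\partial L^{(k)}=0$. If $a=0$, then $M$ has only negative powers, so $\partial L^{(N)}=0$ for $M^{[j]}$ and $\partial\tilde L^{(N)}=0$ for $\tilde M^{[j]}$. In these two cases $\partial Z=0$ follows from (\ref{ext}).\qed

\begin{theorem}\label{Tcom}
Any two of the symmetries $g^{[i]}$, $\tilde g^{[j]}$, from the same family or from different families, commute.
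\end{theorem}

\noindent{\bf Proof.} Take two derivations $\partial,\partial'$ with operators $M,M'$, and put $R=\nabla M'-\nabla'M$. Then $[\nabla,\nabla']F=[\partial,\partial']F+FR$. For $F=D$ this gives
\[
\big([\partial,\partial']w\big)(T_1+bT_2)\equiv DR .
\]
Since $(T_1+bT_2)^I=v^{-1}(b+aT_1)$, it is enough to prove that $R\equiv0$.

Decompose $M^I$ and $M'^I$ as in (\ref{split}). We have $[A,A']=0$, and (\ref{Lt}) gives $\partial A'=-[W,A']$ and $\partial'A=-[W',A]$. By (\ref{nab}),
\begin{equation}\label{R}
R^I=\partial M'^I-\partial'M^I+[M'^I,M^I]=\partial'W-\partial W'+[W',W].
\end{equation}
So $R^I$ has no negative powers of $T_1$. In the same way $R^{II}$ has no negative powers of $T_2$.

Now $R$ is a polynomial in $T_1^{-1}$ and $T_2^{-1}$. Its mixed terms can be removed by repeated use of
\[
T_1^{-i}T_2^{-j}\equiv w_{-i,-j}T_1^{1-i}T_2^{-j}+v_{-i,-j}T_1^{-i}T_2^{1-j},\qquad i,j\ge1 .
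\]
Thus $R\equiv R_0+R_1+R_2$, where $R_0\in\F$ and $R_s$ contains only negative powers of $T_s$. The expansion $R_2^I$ is a power series, so $R_1=0$. Likewise $R_2=0$.

It remains to use (\ref{norm}). If $ab\ne0$, then $Re=0$. If $b=0$, then (\ref{R}) has no constant term. If $a=0$, then $R$ has no constant term, and the reduction above does not create one. In each case $R_0=0$.\qed

\begin{theorem}\label{Tind}
The symmetries $g^{[j]},\tilde g^{[j]}$, $j\ge1$, are linearly independent over $\mathbb C$, already as rational functions of complex initial data.
\end{theorem}

\noindent{\bf Proof.} Let $g$ be a finite linear combination of the symmetries, and $M$ the same combination of the operators. Take the solution $w=\bar w+\epsilon K^n\Omega^m$, $\epsilon^2=0$, given by (\ref{wave}). By (\ref{gm}, \ref{gn}) the symmetries vanish on constant fields, so $g=\epsilon\,\omega K^n\Omega^m$ for a number $\omega$. This is the derivative of $g$ at the constant data along the wave.

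Write each operator as $F=\bar F+\epsilon\dot F$, and put
\[
e_\zeta=(\zeta/\bar w)^n\big((1-\zeta)/\bar v\big)^m,\qquad \bar De_\zeta=0,\qquad \bar Me_\zeta=\phi(\zeta)e_\zeta .
\]
For $M^{[j]}$ the function $\phi$ is a polynomial of degree exactly $kj$ in $1/\zeta$. For $\tilde M^{[j]}$ it is a polynomial of degree exactly $rj$ in $1/(1-\zeta)$.

By (\ref{DM}), $DM-g(T_1+bT_2)=M'D$ for some $M'$. At order zero this gives $\bar M'=\bar M$. At order $\epsilon$, since $\dot D=-K^n\Omega^m(T_1+bT_2)$, it gives
\[
\dot D\bar M+\bar D\dot M+\omega\dot D=\bar M\dot D+\dot M'\bar D .
\]
Apply this to $e_{\zeta_2}$. The function $\dot Me_{\zeta_2}$ is a multiple of $K^n\Omega^me_{\zeta_2}=e_{\zeta_1}$, so $\bar D$ annihilates it. Also $\dot De_{\zeta_2}=-(a\zeta_2+b\bar w)(\bar w\bar v)^{-1}e_{\zeta_1}$. Therefore, except for at most one value of $\zeta_2$,
\[
\omega=\phi(\zeta_1)-\phi(\zeta_2).
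\]

Suppose that $g$ vanishes identically, so that $\omega=0$. The polynomial $\mu$ has a zero $\zeta_*\ne0,1$. Let $\zeta_1\to0$ and $\zeta_2\to\zeta_*$ along the curve $\mu(\zeta_1)=\mu(\zeta_2)$. Then $\phi(\zeta_1)=\phi(\zeta_2)$ stays bounded, so $\phi$ has no pole at $0$. Using a zero of $1-\mu$ other than $0$ and $1$, we see that $\phi$ has no pole at $1$ either. The orders $kj$ at $0$ are distinct, and so are the orders $rj$ at $1$. Hence all the coefficients of the combination vanish.\qed

\medskip
As an example take (\ref{E22}) with $a=c=1$, $b=0$, the noncommutative form of (\ref{s1}). Write $w_i=w_{i,0}$. Using the equation and (\ref{int}), we find
\[
L=T_1^2+(w_0w_1-1)w_2T_1^3,\qquad L_{0,1}=T_1^2+w_0(w_1w_2-1)T_1^3,
\]
and therefore
\[
g^{[1]}=w_{-2}(w_{-1}w_0-1)w_{-1}(w_0w_1-1)w_0-w_0(w_{-1}w_0-1)w_1(w_0w_1-1)w_2 .
\]
In the other direction put $s_j=w_{0,j}+w_{0,j+1}$ and $\Sigma_j=s_j+w_{0,j+2}$. Then
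\[
\tilde L=\Sigma_0w_{0,2}^{-1}T_2^2-s_0w_{0,2}^{-1}T_2^3,\qquad
\tilde L_{1,0}=w^{-1}\Sigma_0T_2^2-w^{-1}s_1T_2^3,
\]
and
\[
\tilde g^{[1]}=s_{-2}\Sigma_{-2}^{-1}s_{-1}\Sigma_{-1}^{-1}s_0\Sigma_0^{-1}w
-w\,\Sigma_{-2}^{-1}s_{-1}\Sigma_{-1}^{-1}s_0\Sigma_0^{-1}s_1 .
\]
For commuting fields these are the two symmetries found in \cite{SHL}, up to sign and the reflection $m\to-m$.

\subsection{The Lax pair representation}

In this subsection $w$ need not be a solution. Put $E=c-Z$ and
\[
\hat\X=\X+E\,T_1^kT_2^{r-1},\qquad \hat\Y=\Y+bE\,T_1^{k-1}T_2^r .
\]
The two modified coefficients are
\[
\hat X=X^{(r-1)}+E=c-\sum_{j<r-1}a^{r-1-j}X^{(j)},\qquad \hat Y=Y^{(k-1)}+bE .
\]
The first does not depend on the top row of $\Pi$. The second does not depend on the right column of $\Pi$: this follows from (\ref{C}) for $b\ne0$, and then for $b=0$ by polynomiality. We assume that $\hat X$ and $\hat Y$ are invertible at all sites. This holds for the constant solution of Lemma \ref{L2}, where they are nonzero multiples of $\bar w^k\bar v^{r-1}$ and $\bar w^{k-1}\bar v^r$.

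With a central parameter $\lambda$, put $\alpha=\hat\X-\lambda$ and $\beta=\hat\Y-1+\lambda$. The linear problem is
\begin{equation}\label{LP}
D\psi=0,\qquad \alpha\psi=0,\qquad \beta\psi=0 .
\end{equation}
To write it in matrix form, take the $N$ values along the bottom and the right side of $\Pi$,
\[
\Psi=(\psi_{0,0},\psi_{1,0},\dots,\psi_{k-1,0},\psi_{k-1,1},\dots,\psi_{k-1,r-1})^{T}.
\]
The equations $D\psi=0$ at the sites with $0\le n\le k-2$, $0\le m\le r-2$ determine $\psi$ on all of $\Pi$ from an arbitrary $\Psi$, row by row.

To add the column $n=k$, solve $D\psi=0$ at $(k-1,j)$ for $\psi_{k,j}$, $j\le r-2$, and then $\alpha\psi=0$ for $\psi_{k,r-1}$. To add the row $m=r$, solve $D\psi=0$ at $(i,r-1)$ for $\psi_{i,r}$, $i\le k-2$, and then $\beta\psi=0$ for $\psi_{k-1,r}$. This defines two $N\times N$ matrices:
\[
\Psi_{1,0}=U\Psi,\qquad\Psi_{0,1}=V\Psi .
\]
In both, $\lambda$ occurs linearly and only in the lower left entry. Each depends only on the values of $w$ on the two blocks attached to the ends of its edge. For $k=r=2$,
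\begin{gather*}
U=\begin{pmatrix}0&1&0\\0&w_{1,0}^{-1}&-w_{1,0}^{-1}v_{1,0}\\ \lambda\hat X^{-1}&-\hat X^{-1}w&\hat X^{-1}wv_{1,0}\end{pmatrix},\qquad \hat X=c-aww_{1,0},\\
V=\begin{pmatrix}v^{-1}&-v^{-1}w&0\\0&0&1\\-\lambda\hat Y^{-1}&\hat Y^{-1}w&\hat Y^{-1}vw_{0,1}\end{pmatrix},\qquad \hat Y=bc+a(aw+vw_{0,1}).
\end{gather*}

\begin{theorem}\label{Tlax}
The condition $V_{1,0}U=U_{0,1}V$ holds identically in $\lambda$ if and only if $Z=c$.
\end{theorem}

\noindent{\bf Proof.} The coefficient in (\ref{B}) equals $-(aE+b\,wE_{1,0}-vE_{0,1})$. Hence (\ref{A}) and (\ref{B}) give
\begin{align}
\alpha+\beta&\equiv E\,(T_1^kT_2^{r-1}+b\,T_1^{k-1}T_2^r),\label{I1}\\
\alpha+wT_1\beta-vT_2\alpha&\equiv E\,(T_1^kT_2^{r-1}-a\,T_1^kT_2^r).\label{I2}
\end{align}
Consider functions $\psi$ on $[0,k]\times[0,r]$ which satisfy $D\psi=0$ at all sites of $\Pi$. They extend to solutions on the whole lattice, by adding rows and columns one at a time, so (\ref{I1}, \ref{I2}) can be applied to them.

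For a given $\Psi$ there is exactly one such function $\psi'$ with $\alpha\psi'=T_1\beta\psi'=0$ at $O$. It is obtained by adding first a column, then a row, and finally the value at $(0,r)$. There is also exactly one such function $\psi''$ with $\beta\psi''=T_2\alpha\psi''=0$ at $O$. The vectors $\Psi_{1,1}$ formed from $\psi'$ and $\psi''$ are $V_{1,0}U\Psi$ and $U_{0,1}V\Psi$. The two functions can differ only at $(k,r-1)$, $(k-1,r)$ and $(k,r)$, and these points lie in $\Pi+(1,1)$. So the compatibility condition is equivalent to $\psi'=\psi''$ for all $\Psi$.

If $E=0$, then (\ref{I1}, \ref{I2}) show that $\psi'$ satisfies the conditions which define $\psi''$. Hence $\psi'=\psi''$.

Conversely, if $\psi'=\psi''=\psi$, then (\ref{I1}) and the equation $D\psi=0$ at $(k-1,r-1)$ give
\[
0=E(\psi_{k,r-1}+b\psi_{k-1,r})=E\,v_{k-1,r-1}^{-1}(a\psi_{k,r-1}+b\psi_{k-1,r-1}).
\]
For $a\ne0$ the coefficient of $\lambda$ is $aE\,v_{k-1,r-1}^{-1}\hat X^{-1}\psi_{0,0}$. For $a=0$ the expression is $bE\,v_{k-1,r-1}^{-1}\psi_{k-1,r-1}$. Both $\psi_{0,0}$ and $\psi_{k-1,r-1}$ are free components of $\Psi$, so $E=0$.\qed

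\medskip
On the constant solution, $e_\zeta$ solves (\ref{LP}) when $\mu(\zeta)=\lambda$. The characteristic polynomial of $U$ is therefore proportional to $\mu(\bar wx)-\lambda$, which is irreducible over $\mathbb C(\lambda)$. As $\lambda\to0$, exactly $k$ of its $N$ roots tend to zero, so their ratios depend on $\lambda$. Thus no conjugation rational in $\lambda$ makes this matrix block triangular, and no conjugation and rescaling removes the spectral parameter.

\subsection{Algebraic entropy}

Let the field be complex. The degree of a rational function of the initial data is the larger of the total degrees of its numerator and denominator, after cancellation. The algebraic entropy is the exponential rate of growth of these degrees with the distance from the staircase \cite{V}. We bound the degrees by refactorizing a transfer matrix, a device familiar from integrable maps \cite{MV}.

\begin{theorem}\label{Tent}
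There is a constant $\kappa$, depending only on $k$ and $r$, with the following property. Let the initial data be given on a staircase $\Gamma$. If a segment of $\Gamma$ of length $\ell$ meets the columns $n,n+1$ and the rows $m,m+1$, then
\[
\deg w_{n,m}\le\kappa\,\ell^2 .
\]
In particular, the algebraic entropy of (\ref{E}) vanishes in all four directions of evolution.
\end{theorem}

\noindent{\bf Proof.} Assume first that $a=1$, $b=-1$ and $c\ne0,1$. Let $\mathbb K$ be the field of rational functions of the initial data. The quantities $w,v,\hat X,\hat Y$ are nonzero in $\mathbb K$, since they are nonzero at the constant solution.

\emph{Properties of $U$ and $V$.} For a row vector $f=(f_0,\dots,f_{N-1})$ over $\mathbb K(\lambda)$ put
\[
\ord f=\max_s\,(N\deg_\lambda f_s+s).
\]
Following the construction of $U$ and $V$ step by step, we see that the row which expresses $\psi_{i,j}$ in terms of $\Psi$ has order $i+j$. So row $s$ of each matrix has order $s+1$. These orders are distinct modulo $N$, whence
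\begin{equation}\label{ord}
\ord(fU)=\ord(fV)=\ord f+1 .
\end{equation}
For the same reason $\det U$ and $\det V$ have degree exactly one in $\lambda$. At $\lambda=0$ the equation $\hat\X\psi=0$ is a nontrivial relation between the components of $U\Psi$. At $\lambda=1$ the equation $\hat\Y\psi=0$ is a nontrivial relation between those of $V\Psi$. So the determinants are nonzero multiples of $\lambda$ and $1-\lambda$. The matrices $\lambda U^{-1}$ and $(1-\lambda)V^{-1}$ are affine in $\lambda$. Finally, $\psi=1$ solves (\ref{LP}) at $\lambda=c$. Hence $U(c)\mathbf 1=V(c)\mathbf 1=\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$.

\emph{A linear system.} By Theorem \ref{Tlax}, the transfer matrices defined by $\Psi_P=\Phi(P,Q)\Psi_Q$ do not depend on the path. Let $P$ be one of the points $(n,m)$, $(n+1,m)$, $(n,m+1)$. Choose points $P_1$ and $P_2$ of the segment in the column and in the row of $P$, and write $P=P_1+(0,d)$. Then $\Phi(P,P_1)$ is a product of at most $\ell$ matrices $V^{\pm1}$, and $\Phi(P,P_2)$ is a product of at most $\ell$ matrices $U^{\pm1}$. Their first rows $f$ and $f'$ satisfy:
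\begin{itemize}
\item[(i)] $(1-\lambda)^\ell f$ and $\lambda^\ell f'$ are polynomials in $\lambda$ of degree at most $2\ell$;
\item[(ii)] $f=f'\,\Phi(P_2,P_1)$;
\item[(iii)] $\ord f\le d$ and $f(c)\mathbf 1=1$.
\end{itemize}
These conditions have no other solution. Indeed, for any solution put
\[
u=f\,\Phi(P_1,P)=f'\,\Phi(P_2,P).
\]
The first expression can have a finite pole only at $\lambda=1$, and the second only at $\lambda=0$. So $u$ is a polynomial. By (\ref{ord}), $\ord u\le0$, so $u=(u_0,0,\dots,0)$ with $u_0\in\mathbb K$. The normalization at $\lambda=c$ gives $u_0=1$.

\emph{Degrees.} Compute $\Phi(P_2,P_1)$ along $\Gamma$. It is a product of at most $\ell$ matrices, each depending only on initial data and having bounded degree in them. Its entries thus have a common denominator and numerators of degree $O(\ell)$. After clearing denominators, (i)--(iii) is a linear system with $O(\ell)$ unknowns and a unique solution, whose coefficients are polynomials of degree $O(\ell)$ in the data. By Cramer's rule, the coefficients of $(1-\lambda)^\ell f$ have a common denominator and numerators of degree $O(\ell^2)$.

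Multiplying by transfer matrices along the segment, we express $\psi_{n,m}$, $\psi_{n+1,m}$ and $\psi_{n,m+1}$ in terms of one vector $\Psi_Q$, again with degrees $O(\ell^2)$. These three rows satisfy
\[
\psi_{n,m}-\psi_{n,m+1}=w_{n,m}(\psi_{n+1,m}-\psi_{n,m+1}).
\]
The left side is nonzero, because its two terms have different orders. Comparing one nonzero coefficient gives $\deg w_{n,m}\le\kappa\ell^2$, with $\kappa$ depending only on $k$ and $r$.

\emph{Other parameters.} By the scaling in Lemma \ref{L2}, the bound holds for a dense set of $(a,b,c)$. Approach any other admissible value by a sequence from this set. The iteration is regular at the constant solution of the limiting equation, so $w_{n,m}$ converges uniformly for data near that solution. Write $w_{n,m}=p/q$ with $\deg p,\deg q\le\kappa\ell^2$, and normalize the coefficient vector of $(p,q)$ to have length one. Along a subsequence $(p,q)$ converges to a nonzero pair with $p=q\,w_{n,m}$. Then $q\ne0$, and the bound holds in the limit.

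For a staircase with alternating steps, $\ell$ can be taken linear in the distance of $(n,m)$ from $\Gamma$. The two orientations of the staircase and its two sides give the four directions.\qed

\section{Conclusions}\label{S4}

Equations (\ref{s1}--\ref{s3}) are the smallest commutative members of the family (\ref{E}). Every member has two commuting hierarchies of generalized symmetries and a Lax pair over any associative algebra, and has zero algebraic entropy over $\mathbb C$. For $k=r=2$, the two symmetries of \cite{SHL} are the first terms of these hierarchies. The quadratic upper bound suggested there for (\ref{s3}) holds for every $\chi$. All these properties come from the two path identities (\ref{A}) and (\ref{B}).

We have not proved that (\ref{gm}, \ref{gn}) exhaust the symmetries of (\ref{E}), and we have not determined the exact degrees. The quartic equations of \cite{HLS} are not treated here.

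\begin{thebibliography}{99}
\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513.
\bibitem{A} V.E. Adler, On a discrete analog of the Tzitzeica equation, arXiv:1103.5139.
\bibitem{AP} V.E. Adler and V.V. Postnikov, On discrete integrable equations of higher order, arXiv:1310.0981.
\bibitem{BS} A.I. Bobenko and Yu.B. Suris, Integrable non-commutative equations on quad-graphs. The consistency approach, arXiv:nlin/0206010.
\bibitem{D} A. Doliwa, Non-commutative lattice modified Gel'fand--Dikii systems, arXiv:1302.5594.
\bibitem{FX} A.P. Fordy and P. Xenitidis, $\mathbb Z_N$ graded discrete Lax pairs and discrete integrable systems, arXiv:1411.6059.
\bibitem{GGY} R.N. Garifullin, G. Gubbiotti and R.I. Yamilov, Integrable discrete autonomous quad-equations admitting, as generalized symmetries, known five-point differential-difference equations, arXiv:1810.11184.
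\bibitem{HLS} R. Hern\'andez Heredero, D. Levi and C. Scimiterna, High order multiscale analysis of discrete integrable equations, arXiv:1311.1905.
\bibitem{K} B.A. Kupershmidt, Discrete Lax equations and differential-difference calculus, Ast\'erisque 123 (1985).
\bibitem{MX} A.V. Mikhailov and P. Xenitidis, Second order integrability conditions for difference equations. An integrable equation, arXiv:1305.4347.
\bibitem{MV} J. Moser and A.P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, Commun. Math. Phys. 139 (1991) 217.
\bibitem{NPCQ} F.W. Nijhoff, V.G. Papageorgiou, H.W. Capel and G.R.W. Quispel, The lattice Gel'fand--Dikii hierarchy, Inverse Problems 8 (1992) 597.
\bibitem{SHL} C. Scimiterna, M. Hay and D. Levi, On the integrability of a new lattice equation found by multiple scale analysis, arXiv:1401.5691.
\bibitem{V} C.-M. Viallet, Algebraic entropy for lattice equations, arXiv:math-ph/0609043.
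\bibitem{X18} P. Xenitidis, Determining the symmetries of difference equations, Proc. R. Soc. A 474 (2018) 20180340.
\bibitem{X19} P. Xenitidis, On consistent systems of difference equations, J. Phys. A: Math. Theor. 52 (2019) 455201.
\bibitem{X25} P. Xenitidis, Noncommutative discrete equations, symmetries and reductions, arXiv:2507.04472.
\end{thebibliography}

\end{document}
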